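\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rea}{Re}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{pf}{\par\noindent{\bf Proof:} }{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}

\begin{document}
\title[Haar matrices and the bivariate bridge: optimal coupling]
{Truncations of Haar distributed matrices and bivariate Brownian bridge:
the optimal coupling rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U$ be Haar distributed in $\mathbb O(n)$, $\mathbb U(n)$ or $\mathrm{Sp}(n)$.
We couple the centered sums $\sum_{i\le p,j\le q}|U_{ij}|^2$ with a tied-down
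Brownian bridge, with an error $O((\log n)^{3/2}/n)$ uniformly in $p,q$, and we
prove that no coupling has an error of smaller order. The lower bound also shows
that Castelle's rate for the bivariate empirical process is optimal.
\end{abstract}
\maketitle

\section{Introduction}

Let $\alpha_N$ be the empirical process of $N$ independent uniform points of
$[0,1]^2$. In \cite{Cas}, Castelle coupled $\alpha_N$ with its Gaussian limit so
that the uniform error is $O(N^{-1/2}(\log N)^{3/2})$, and she left the optimality
of this rate open. Here we study the same approximation problem when the mass of
the sample is replaced by the squared moduli of the entries of a Haar distributed
matrix. We determine the exact order of the error, and this settles her question
as well.

Let $n\ge3$ and let $U$ be Haar distributed in $\mathbb O(n)$, $\mathbb U(n)$ or
the group $\mathrm{Sp}(n)$ of quaternionic unitary matrices. Put $\beta=1,2,4$
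respectively. For $0\le p,q\le n$ and $s,t\in[0,1]$, set
\[
Y_{p,q}=\sum_{i\le p,\,j\le q}|U_{ij}|^2-\frac{pq}{n},\qquad
W^{(n)}(s,t)=Y_{\lfloor ns\rfloor,\lfloor nt\rfloor}.
\]
The tied-down bridge $W^{(\infty)}$ is the continuous centered Gaussian process
with covariance $(s\wedge s'-ss')(t\wedge t'-tt')$. Donati-Martin and Rouault
\cite[Theorem 1.1]{DMR} proved, for $\beta=1,2$, that $W^{(n)}$ converges in
distribution to $\sqrt{2/\beta}\,W^{(\infty)}$ in $D([0,1]^2)$. Given a coupling
of $U$ and $W^{(\infty)}$, we measure its error by
\[
\mathcal E_n=\max_{0\le p,q\le n}
\Big|Y_{p,q}-\sqrt{2/\beta}\;W^{(\infty)}(p/n,q/n)\Big|.
\]

\begin{thm}\label{main}
There are absolute constants $C,c>0$ such that, for $n\ge3$ and $\beta=1,2,4$:
\begin{enumerate}
\item[(i)] there is a coupling for which $\E\,\mathcal E_n\le C(\log n)^{3/2}/n$ and
\[
\PP\Big(\mathcal E_n>C\,\frac{(\log n+x)^{3/2}}{n}\Big)\le e^{-x},
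\qquad 0\le x\le(\log n)^2;
\]
\item[(ii)] every coupling satisfies
\[
\PP\Big(\mathcal E_n\le c\,\frac{(\log n)^{3/2}}{n}\Big)\le Cn^{-1/4}.
\]
\end{enumerate}
\end{thm}

On the whole square, the dominant error is the oscillation of the bridge between
grid points. This gives the sharp form of the theorem of \cite{DMR}.

\begin{cor}\label{square}
Let $\mathcal E'_n=\sup_{[0,1]^2}|W^{(n)}-\sqrt{2/\beta}\,W^{(\infty)}|$. Under
the coupling of Theorem \ref{main}(i), $\mathcal E'_n\le C\sqrt{(\log n)/n}$ with
probability at least $1-C/n$. Under any couplings,
$\mathcal E'_n\ge c\sqrt{(\log n)/n}$ with probability tending to $1$.
\end{cor}

The theorem of \cite{DMR} has been extended in several directions. Random
truncations are treated in \cite{BDMR} and partial traces in \cite{Nagel}.
Eigenvectors of Wigner and sample covariance matrices are studied in \cite{FBG}
and \cite{Bou}. These are limit theorems, and we know of no earlier rate for the
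process $W^{(n)}$.

For independent observations, strong approximation at a logarithmic rate goes back
to Koml\'os, Major and Tusn\'ady \cite{KMT}. For $\sqrt N\alpha_N$, the error
$(\log N)^2$ of \cite{Tus,CL} was reduced to $(\log N)^{3/2}$ in \cite{Cas}. The
lower bounds known to us are $(\log N)^{1/2}$, due to Beck \cite{Beck}, and
$\log N$, inherited from dimension one. For dependent stationary fields, the
recent results of \cite{BK} have a polynomial error, which cannot be avoided in
that generality.

We use several existing ideas. Expansion in a tensor Haar basis belongs to the
Hungarian method, and the exponent $3/2$ appears in \cite{Cas}. Stein kernels were
applied to strong embeddings by Chatterjee \cite{Cha}, and Stein's method to
eigenfunctions of the Laplacian by Meckes \cite{Mec}. Bounding a transport cost
through a Stein kernel along the Ornstein--Uhlenbeck flow comes from \cite{LNP}.
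Kernels of higher order are due to Fathi \cite{Fat}; see \cite{LA} for their use
in one-dimensional couplings. Our lower bound uses a variant of Riesz products, a
tool brought to discrepancy theory by Hal\'asz \cite{Hal}.

Section 2 collects facts on concentration, dyadic bases and couplings. In Section
3 we estimate two Stein kernels and prove (i). The main point is to integrate by
parts always in the variables attached to the larger rectangles. In Section 4 we
prove (ii), by building a Lipschitz function which detects the skewness of the
entries on about $(\log n)^2$ scales at once. Section 5 contains the proof of
Corollary \ref{square} and the application to $\alpha_N$.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and $\|\cdot\|_\rho$ for the $L^\rho$ norm of a
random variable. The constants $C,c>0$ may change from line to line. For
$r=(k,l)\in\mathbb Z^2$ we put $|r|=|k|+|l|$, and pairs are ordered coordinatewise.

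\subsection{Matrices and concentration}
We set $\langle M,M'\rangle=\Rea\Tr(M^*M')$, with norm $|M|_2$. The largest
modulus of an entry is $|M|_\infty$, the operator norm is $\|M\|$, and $M\circ M'$
is the entrywise product.

The law of $(|U_{ij}|^2)$ does not change if $U$ is Haar distributed in
$\G=\mathbb{SO}(n)$, $\mathbb{SU}(n)$ or $\mathrm{Sp}(n)$, and we make this choice
in Section 3. The gradient $\nabla f(U)$ is the element of the Lie algebra
$\mathfrak g$ such that
$\langle\nabla f(U),E\rangle=\frac{d}{dt}f(e^{tE}U)|_{t=0}$ for $E\in\mathfrak g$.
Let $\Delta$ be the Laplacian and $P_t=e^{t\Delta}$. Then $P_tf(U)$ is an average
of $f(VU)$ over $V\in\G$.

The Ricci curvature of $\G$ is at least $cn$ \cite[Appendix F]{AGZ}. The
Bakry--\'Emery theory \cite{BGL} gives a gradient bound and a logarithmic Sobolev
inequality, and the latter gives moment bounds \cite{AS}. Namely, for Lipschitz
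$f$ and $\rho\ge2$,
\begin{align}
\|f-\E f\|_\rho&\le C\sqrt{\rho/n}\;\big\||\nabla f|_2\big\|_\rho,\label{conc}\\
|\nabla P_tf|_2&\le e^{-cnt}\sup|\nabla f|_2.\label{BE}
\end{align}

\subsection{Dyadic bases}
Let $\mathcal V$ be the space of real $n\times n$ matrices whose rows and columns
sum to zero. It is spanned by the \emph{tensors} $a\otimes b=(a_ib_j)$, where
$a,b\in\R^n$ have zero sum.

Put $L=\lceil\log_2n\rceil$. Split $[n]$ into two intervals whose sizes differ by
at most one, and iterate. An interval $I$ with $|I|\ge2$ obtained after $L-k$
steps has \emph{level} $k\in[L]$, and $2^{k-1}\le|I|\le2^k$. Let $h_I$ be a unit
vector of zero sum, supported by $I$ and constant on each of its two parts.

A \emph{box} is a product $R=I\times J$, and its level is the pair $r=(k,l)$ of
levels of $I$ and $J$. The tensors $e_R=h_I\otimes h_J$ form an orthonormal basis
of $\mathcal V$, and $|e_R|_\infty\le C2^{-|r|/2}$. The levels of $R',R''$ are
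always denoted by $r',r''$. The orthogonal projection $\Pi_r$ on the span of the
$e_R$ of level $r$ sends real rank one matrices to tensors, and
$|\Pi_rA|_\infty\le C|A|_\infty$.

Write $\langle A,A',A''\rangle=\sum A_{ij}A'_{ij}A''_{ij}$. The sum
$\sum_ih_I(i)h_{I'}(i)h_{I''}(i)$ vanishes unless the three intervals are nested
and the smallest occurs at least twice. Apply this to both coordinates. If
$\langle e_R,e_{R'},e_{R''}\rangle\ne0$, one of the three boxes is therefore
contained in the other two. If $|r|\le|r'|,|r''|$, this box is $R$, and
\begin{equation}\label{triple}
R\subset R'\cap R'',\qquad
|\langle e_R,e_{R'},e_{R''}\rangle|\le C2^{(|r|-|r'|-|r''|)/2}.
\end{equation}

\begin{lem}\label{signs}
Let $\rho\ge2$ and $j\in\{1,2\}$. Let $\Phi$ be a random $j$-linear form on
$\mathcal V$ such that $\|\Phi(A_1,\dots,A_j)\|_\rho\le M$ for all tensors with
$|A_i|_\infty\le1$. Then, summing over boxes of given levels $r_1,\dots,r_j$,
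\[
\Big\|\Big(\sum\Phi(e_{R_1},\dots,e_{R_j})^2\Big)^{1/2}\Big\|_\rho
\le CM2^{-(|r_1|+\dots+|r_j|)/2}.
\]
\end{lem}
\begin{pf}
Take $A_i=(\sum_I\pm h_I)\otimes(\sum_J\pm h_J)$, with $I\times J$ of level $r_i$
and all signs independent and uniform. Then $|A_i|_\infty\le C2^{-|r_i|/2}$, and
the sum of squares is the mean of $\Phi(A_1,\dots,A_j)^2$ over the signs. Apply
Minkowski's inequality in $L^{\rho/2}$.
\end{pf}

\subsection{Couplings}
\begin{lem}\label{transport}
Let $X_\theta,w_\theta$, $0\le\theta\le\pi/2$, be random vectors in a Euclidean
space, with $X_\theta$ continuous in $\theta$ and
$\int\E|w_\theta|_2^2\,d\theta<\infty$. Assume that for every smooth compactly
supported $f$,
\[
\E f(X_\theta)-\E f(X_0)=\int_0^\theta\E\langle\nabla f(X_u),w_u\rangle\,du.
\]
Then the laws of $X_0$ and $X_{\pi/2}$ have a coupling $(X,Z)$ such that, for all
$A$ and all $\rho\ge1$,
\[
\|\langle X-Z,A\rangle\|_\rho\le\int_0^{\pi/2}\|\langle w_\theta,A\rangle\|_\rho\,d\theta.
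\]
\end{lem}
\begin{pf}
The laws of $X_\theta$ solve the continuity equation with the square integrable
field $v_\theta(x)=\E[w_\theta\mid X_\theta=x]$. By the superposition principle
\cite[Theorem 8.2.1]{AGS}, there is a random absolutely continuous curve with the
same one-time marginals as $(X_\theta)$ which solves $\dot x=v_\theta(x)$. Take
its endpoints, and use the inequalities of Minkowski and Jensen.
\end{pf}

\section{The upper bound}

\subsection{Preliminary remarks: two Stein kernels}
For $A\in\mathcal V$, put
\[
X(A)=c_n\sum_{i,j}A_{ij}|U_{ij}|^2,\qquad c_n^2=(n-1)(1+\beta n/2).
\]
We regard $X$ as a centered random vector of $\mathcal V$, with coordinates
$X_R=X(e_R)$. For $A_{p,q}=(\one_{[p]}-p/n)\otimes(\one_{[q]}-q/n)$ we have
$X(A_{p,q})=c_nY_{p,q}$.

On vectors of zero sum, the permutation invariant bilinear and trilinear forms are
the multiples of $\sum a_ia_i'$ and $\sum a_ia_i'a_i''$. Hence the bilinear and
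trilinear forms on $\mathcal V$ which are invariant under permutations of rows and
of columns are the multiples of $\langle A,A'\rangle$ and
$\langle A,A',A''\rangle$. The variable $|U_{11}|^2$ has the beta law with
parameters $(\beta/2,\beta(n-1)/2)$. Computing the variance of $X(A_{1,1})$, we get
\[
\E X(A)X(A')=\langle A,A'\rangle.
\]

Identify vectors with diagonal matrices. Then
$X(a\otimes b)=c_n\Rea\Tr(aUbU^*)$, and
\begin{equation}\label{grad}
\begin{gathered}
\nabla X(a\otimes b)=c_n[a,UbU^*],\\
|\nabla X(A)|_2\le2c_n|A\circ U|_2,\qquad \Delta X(A)=-\beta nX(A).
\end{gathered}
\end{equation}
To check the last formula, let $E_{ik}$ be the matrix units. An orthonormal basis
of $\mathfrak g$ consists of diagonal matrices, which commute with $a$, and of the
$E=(uE_{ik}-\bar uE_{ki})/\sqrt2$, where $i<k$ and $u$ runs over the $\beta$ basic
units of the field. For these, $[E,[E,a]]=(a_k-a_i)(E_{ii}-E_{kk})$, and the sum
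of these matrices is $-\beta na$.

We define
\begin{align*}
H(A,A')&=(\beta n)^{-1}\langle\nabla X(A),\nabla X(A')\rangle-\langle A,A'\rangle,\\
\Theta(A,A',A'')&=\langle\nabla(-\Delta)^{-1}H(A,A'),\nabla X(A'')\rangle.
\end{align*}
The second definition makes sense because $\E H=0$ by \eqref{grad}. Subscripts
denote values on the basis $(e_R)$. For smooth $g$, integration by parts on $\G$
gives
\begin{equation}\label{stein}
\begin{aligned}
\E[X_Rg(X)]&=\sum_{R'}\E[(\delta_{RR'}+H_{RR'})\partial_{R'}g(X)],\\
\E[H_{RR'}g(X)]&=\sum_{R''}\E[\Theta_{RR'R''}\partial_{R''}g(X)].
\end{aligned}
\end{equation}
A permutation matrix belongs to $\G$ after at most one change of sign, and such a
change affects neither $X$ nor $H$. By invariance, there is thus a number
$\kappa_n$ such that
\begin{equation}\label{meanTheta}
\E\Theta(A,A',A'')=\E[H(A,A')X(A'')]=\kappa_n\langle A,A',A''\rangle.
\end{equation}

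\subsection{Fluctuations of the kernels}
\begin{lem}\label{words}
Let $d\le3$. Let $a_1,\dots,a_d$ be Hermitian matrices and $b_1,\dots,b_d$ real
diagonal matrices, all deterministic and of operator norm at most $1$. Let $f(U)$
be the real part of the trace of the product, in any order, of the $2d$ matrices
$a_i$ and $Ub_iU^*$. Then, for $\rho\ge2$,
\[
\|f-\E f\|_\rho\le C\frac{\sqrt\rho}{n}\big(|a_1|_2|b_1|_2+\sqrt\rho\big).
\]
\end{lem}
\begin{pf}
The gradient of $f$ is the projection on $\mathfrak g$ of a signed sum of $2d$
products of the same factors. Take an adjoint if necessary and discard the outer
factors. Each product then has norm at most $|a_1M(U)b_1|_2$, where $M(U)$ is a
product of some of the other factors, followed by $U$.

The map $M$ is $C$-Lipschitz, and $M(UD)=M(U)D$ for every diagonal sign matrix
$D\in\G$. For any unit vector $v$, the coordinates of $v^*M(U)$ are therefore
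centered. By \eqref{conc}, their second moments are at most $C/n$. Expanding in an
eigenbasis of $a_1$ gives $\E|a_1Mb_1|_2^2\le C|a_1|_2^2|b_1|_2^2/n$. By
\eqref{conc} again,
\[
\big\||a_1Mb_1|_2\big\|_\rho\le Cn^{-1/2}\big(|a_1|_2|b_1|_2+\sqrt\rho\big).
\]
It remains to apply \eqref{conc} to $f$.
\end{pf}

\begin{prop}\label{kernels}
We have $|\kappa_n|\le C$. For tensors $A,A',A''$ and $\rho\ge2$,
\begin{align}
\|H(A,A')\|_\rho&\le C\sqrt\rho\,\big(|A|_2+\sqrt\rho\,|A|_\infty\big)|A'|_\infty,
\label{Hbound}\\
\|(\Theta-\E\Theta)(A,A',A'')\|_\rho&\le C\rho L\,|A|_2|A'|_\infty|A''|_\infty.
\label{Tbound}
\end{align}
The same bounds hold after any permutation of the tensors on the right.
\end{prop}
\begin{pf}
We may assume that all tensors have sup norm $1$. By \eqref{grad}, $H(A,A')$ is,
up to an additive constant, $c_n^2/(\beta n)\le Cn$ times a signed sum of four
traces as in Lemma \ref{words}. This proves \eqref{Hbound}. Taking
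$A=A'=A''=a\otimes a$ with $a=(2,-1,-1,0,\dots,0)$ in \eqref{meanTheta}, we get
$|\kappa_n|\le C$ from the Cauchy--Schwarz inequality.

Next, $\Theta=\int_0^\infty\langle\nabla P_tH(A,A'),\nabla X(A'')\rangle\,dt$.
Replacing $U$ by $VU$ in $H(A,A')$ amounts to conjugating the left factors of
$A,A'$ by $V$, which preserves their norms. So the integrand is $O(n^2)$ times an
average of sums of boundedly many traces as in Lemma \ref{words}, with $d=3$. After
centering, its $L^\rho$ norm is at most $Cn\rho|A|_2$, and we may put $A'$ or $A''$
in place of $A$. We use this bound for $t\le CL/n$. For larger $t$, the integrand
is at most $Cn^3e^{-cnt}$ by \eqref{BE}, and its integral is bounded.
\end{pf}

\subsection{The velocity field}
Let $Z$ be a standard Gaussian vector of $\mathcal V$ independent of $U$, and put
$X_\theta=X\cos\theta+Z\sin\theta$. A box is \emph{large} if
$|r|\ge\ell:=26\log_2L$, and \emph{small} otherwise.

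Let $\omega(r,r')$ be $2$, $1$ or $0$ according as $|r|<|r'|$, $|r|=|r'|$ or
$|r|>|r'|$. Likewise, let $\omega(r,r',r'')=3/j$ if $|r|$ is the minimum of
$|r|,|r'|,|r''|$ and this minimum is attained $j$ times, and let it be $0$
otherwise. For an array $Q_{RR'R''}$, let $Q^\flat$ be its symmetrization
multiplied by $\omega(r,r',r'')$. The arrays $Q$ and $Q^\flat$ have the same
contraction with any symmetric array. Define
\begin{align*}
\Gamma&=\big(\one_{R,R'\text{ large}}\,\E\Theta_{RR'R''}\big)^\flat,\\
Q_{RR'R''}&=\one_{R,R'\text{ large}}(\Theta-\E\Theta)_{RR'R''}
-\sum_S\Gamma_{RR'S}H_{SR''}.
\end{align*}
By \eqref{meanTheta},
$\Gamma_{RR'R''}=\lambda(r,r',r'')\langle e_R,e_{R'},e_{R''}\rangle$. Here
$|\lambda|\le C$, and $\lambda=0$ unless $|r|\le|r'|,|r''|$ and $R',R''$ are large.
In particular, $Q_{RR'R''}=0$ unless $R'$ is large. Finally, set
\begin{align*}
w^1_R&=-\cos\theta\;\one_{R\text{ small}}\sum_{R'}\omega(r,r')H_{RR'}Z_{R'},\\
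w^2_R&=-\cos\theta\sum_{R',R''}\Gamma_{RR'R''}Z_{R'}X_{R''},\\
w^3_R&=-\frac{\cos^2\theta}{\sin\theta}\sum_{R',R''}Q^\flat_{RR'R''}
(Z_{R'}Z_{R''}-\delta_{R'R''}).
\end{align*}

\begin{lem}\label{velocity}
For $0<\theta<\pi/2$ and $f$ smooth with compact support,
\[
\frac d{d\theta}\E f(X_\theta)=\E\langle\nabla f(X_\theta),w^1+w^2+w^3\rangle.
\]
\end{lem}
\begin{pf}
Subscripts on $f$ denote partial derivatives at $X_\theta$. By \eqref{stein} and
Gaussian integration by parts, the left side is
$-\sin\theta\cos\theta\sum\E[H_{RR'}f_{RR'}]$. The pairs containing a small box
contribute $\E\langle\nabla f,w^1\rangle$. By \eqref{stein}, the other pairs
contribute
\[
-\sin\theta\cos^2\theta\sum\one_{R,R'\text{ large}}\E[\Theta_{RR'R''}f_{RR'R''}].
\]
Integrating by parts first in $Z_{R'}$ and then with \eqref{stein}, we also have
\[
\E\langle\nabla f,w^2\rangle=-\sin\theta\cos^2\theta\sum
\E\Big[\Big(\Gamma_{RR'R''}+\sum_S\Gamma_{RR'S}H_{SR''}\Big)f_{RR'R''}\Big].
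\]
The difference of these two expressions is
$-\sin\theta\cos^2\theta\sum\E[Q^\flat_{RR'R''}f_{RR'R''}]$. Two Gaussian
integrations by parts identify it with $\E\langle\nabla f,w^3\rangle$.
\end{pf}

\begin{prop}\label{vbounds}
Let $A=A_{p,q}$ and $L\le\rho\le2L^2$. Then
\[
\|\langle w^1,A\rangle\|_\rho+\|\langle w^2,A\rangle\|_\rho\le C\rho^{3/2},\qquad
\|\langle w^3,A\rangle\|_\rho\le\frac{C}{L\sin\theta}.
\]
\end{prop}
\begin{pf}
Call a box \emph{active} if it contains $(p,q)$ and $(p+1,q+1)$. There is at most
one active box of each level, and every box containing an active box is active.
The tensor $A_R=\langle A,e_R\rangle e_R$ vanishes unless $R$ is active, and
\[
|A_R|_2\le2^{|r|/2},\qquad |A_R|_\infty\le C.
\]

1) Given $U$, the variable $\langle w^1,A\rangle$ is Gaussian. There are fewer than
$j$ levels with $|r|=j$. By Lemma \ref{signs} and \eqref{Hbound},
\begin{align*}
\|\langle w^1,A\rangle\|_\rho
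&\le C\sqrt\rho\sum_{|r|<\ell}\ \sum_{|r'|\ge|r|}
2^{-|r'|/2}\sqrt\rho\,\big(2^{|r|/2}+\sqrt\rho\big)\\
&\le C\rho\sum_{|r|<\ell}|r|\big(1+\sqrt\rho\,2^{-|r|/2}\big)
\le C\rho(\ell^3+\sqrt\rho).
\end{align*}
This suffices, since $\ell^3\le C\sqrt L\le C\sqrt\rho$.

2) We have $\langle w^2,A\rangle=-\cos\theta\sum M_{R'R''}Z_{R'}X_{R''}$, where
$M_{R'R''}=\sum_R\langle A,e_R\rangle\Gamma_{RR'R''}$. By \eqref{triple}, only
active $R',R''$ occur, and
\[
|M_{R'R''}|\le C\sum_{r\le r'\wedge r''}2^{|r|-(|r'|+|r''|)/2}\le C2^{-|r'-r''|/2}.
\]
Thus $\|M\|\le C$, and $\|\langle w^2,A\rangle\|_\rho\le C\sqrt\rho\,\|N\|_\rho$
with $N^2=\sum_{R\text{ active}}X_R^2$. Now $\E N\le L$, and
$|\nabla N|_2\le2c_n|U|_\infty$ by \eqref{grad}. Since $n^{2/\rho}\le4$,
\eqref{conc} gives $\||U|_\infty\|_\rho\le C\sqrt{\rho/n}$. A further use of
\eqref{conc} gives $\|N\|_\rho\le L+C\rho\le C\rho$.

3) On boxes of given levels $r,r',r''$, the array $Q$ is given by the trilinear
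form
\[
\one_{|r|,|r'|\ge\ell}\,(\Theta-\E\Theta)(A_1,A_2,A_3)
-\sum_{s\in[L]^2}\lambda(r,r',s)H\big(\Pi_s(A_1\circ A_2),A_3\big).
\]
By Proposition \ref{kernels}, its $L^\rho$ norm on tensors is at most
$C\rho L^2|A_i|_2\prod_{j\ne i}|A_j|_\infty$, for each choice of $i$. The same is
then true for $Q^\flat$. For an active $R$ and given levels $r',r''$, Lemma
\ref{signs} yields
\[
\Big\|\Big(\sum_{R',R''}\big(\langle A,e_R\rangle Q^\flat_{RR'R''}\big)^2\Big)^{1/2}\Big\|_\rho
\le C\rho L^2\,2^{(|r|-|r'|-|r''|)/2}.
\]
The array $Q^\flat$ vanishes unless $|r|\le|r'|,|r''|$ and
$\max(|r'|,|r''|)\ge\ell$. So the last factor is at most $2^{-\ell/2}=L^{-13}$. A
centered Gaussian quadratic form has $L^\rho$ norm at most $C\rho$ times the
Hilbert--Schmidt norm of its matrix. Summing over the $L^6$ triples of levels, we
get the bound $C\rho^2L^{-5}/\sin\theta\le C/(L\sin\theta)$.
\end{pf}

\subsection{Proof of Theorem \ref{main}(i)}
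Apply Lemma \ref{transport} with $w_\theta=w^1+w^2+w^3$ for $\theta>n^{-2}$, and
with $w_\theta=-X\sin\theta+Z\cos\theta$ for $\theta\le n^{-2}$. In the second
range, $\|\langle w_\theta,A_{p,q}\rangle\|_\rho\le Cn^2\sqrt\rho$. In the first,
we use Proposition \ref{vbounds} and $\int_{n^{-2}}^{\pi/2}d\theta/\sin\theta\le CL$.
We obtain one coupling of $X$ and $Z$ such that, for all $L\le\rho\le2L^2$,
\[
\Big\|\max_{p,q}|\langle X-Z,A_{p,q}\rangle|\Big\|_\rho
\le Cn^{2/\rho}\rho^{3/2}\le C\rho^{3/2}.
\]
The family $\langle Z,A_{p,q}\rangle/n$ has the law of $W^{(\infty)}(p/n,q/n)$.
Conditional sampling extends $(X,Z)$ to a coupling of $U$ and $W^{(\infty)}$.
Moreover, $|n/c_n-\sqrt{2/\beta}|\le C/n$, and the maximum of $|W^{(\infty)}|$ on
the grid has $L^\rho$ norm at most $C\sqrt\rho$. Hence
$\|\mathcal E_n\|_\rho\le C\rho^{3/2}/n$. The bound on the mean follows with
$\rho=L$, and the tail bound follows from Markov's inequality with $\rho=L+x$.
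\hfill$\Box$

\section{The lower bound}

For a square array $y$, let $S_y(x)=\sum_{i\le x_1,j\le x_2}y_{ij}$ and
$\|y\|_\square=\max_x|S_y(x)|$. The main step concerns independent entries.

\begin{prop}\label{iid}
There are an integer $B\ge2$ and $c>0$ with the following property. Let $\mu$ be
a law with mean $0$, variance $1$, third moment $\mu_3>0$ and finite fourth moment.
Let $K$ be large enough and $m=B^{13K}$. Let $\mathbf y$ and $\mathbf z$ be
$m\times m$ arrays of independent variables with laws $\mu$ and $\mathcal N(0,1)$.
Then there is $F:\R^{m\times m}\to\R$ such that
\[
|F(y)-F(y')|\le2\|y-y'\|_\square,\qquad
\E F(\mathbf y)-\E F(\mathbf z)\ge c\mu_3K^{3/2}.
\]
\end{prop}

The proof occupies Sections 4.1--4.4. We take $B\ge4^{16}$ to be a multiple of
$360$, and $\gamma=\gamma_0/\sqrt K$ with $0<\gamma_0\le1/8$. The values of $B$ and
$\gamma_0$ are fixed at the end, and the constants $C$ do not depend on
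$B,\gamma_0,K$. The symbol $\int$ without limits denotes the average over
$x\in[m]^2$.

\subsection{Preliminary remarks: an orthonormal system}
Consider the sign sequences
\[
\mathsf p_1=(-+-+++---+-+),\qquad \mathsf p_2=(+--+-++-),
\]
the second being the Thue--Morse sequence. For both, the moments
$\sum_i\mathsf p(i)i^j$ vanish for $j=0,1,2$. For $j=3$ they are $198$ and $-48$.
Let $\mathsf p$ consist of $8$ copies of $\mathsf p_1$ followed by $33$ copies of
$\mathsf p_2$. It has length $360$, and its moments vanish up to order $3$. View
$\mathsf p$ as a step function on $[0,1]$ and put $\varphi(s)=-\int_0^s\mathsf p$.
With unit steps, the cubes of the primitives of $\mathsf p_1$ and $\mathsf p_2$
have integrals $6$ and $0$. Hence $\int_0^1\varphi^3\ne0$.

For $0\le k\le2K$, cut $[m]$ into $B^k$ equal intervals, said to be of
\emph{generation} $k$. For $k<2K$, let $\eps_k:[m]\to\{\pm1\}$ follow the pattern
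$\mathsf p$, in $360$ equal steps, on each of them. It is constant on the intervals
of generation $k+1$. For $I$ of generation $k<2K$, put
\[
\bar u_I(i)=\frac1{|I|}\sum_{x\in I,\,x\ge i}\eps_k(x),\qquad
u_I=\bar u_I/|\bar u_I|_2.
\]
The vector $\bar u_I$ is supported by $I$, where it samples $\varphi$ at equally
spaced points. It is affine on each interval of a later generation, and it is
orthogonal to polynomials of degree at most $2$. The $u_I$ are therefore
orthonormal. As in Section 2.2, the sum of a product of three of them vanishes
unless the intervals are nested and the smallest is repeated.

In this section a box is a product $R=I\times J$ of such intervals, and its
generation is a pair $r=(k,l)$. A function is \emph{$r$-measurable} if it is
constant on the boxes of generation $r$. Let $\Lambda=\{K,\dots,2K-1\}^2$, and let
$\mathcal R$ be the set of boxes with generation in $\Lambda$. To a family
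$(\xi_R)_{R\in\mathcal R}$ we attach the $r$-measurable functions $\xi_r$, equal to
$\xi_R$ on $R$. We write $\eps_k=\eps_k(x_1)$, $\eps'_l=\eps_l(x_2)$ and
$\eps_r=\eps_k\eps'_l$.

Put $u_R=u_I\otimes u_J$, $\xi_R(y)=\langle u_R,y\rangle$ and
$\sigma_r=|\bar u_I|_2|\bar u_J|_2$. Then $\sigma_r$ is comparable to $|R|^{1/2}$,
$|u_R|_\infty\le C|R|^{-1/2}$, and
\begin{equation}\label{dual}
\frac1{|R|}\sum_{x\in R}\eps_r(x)S_y(x)=\sigma_r\xi_R(y).
\end{equation}
As $K\to\infty$, the numbers $\kappa_r=\sigma_r\langle u_R,u_R,u_R\rangle$ converge,
uniformly in $r\in\Lambda$, to $(\int_0^1\varphi^3/\int_0^1\varphi^2)^2>0$. So
$\kappa\le\kappa_r\le C$ for large $K$, with an absolute $\kappa>0$.

\subsection{A family of probability densities}
Let $t\in[0,1]^{\mathcal R}$. We define functions on $[m]^2$ by
$a_{k,K}=b_{K,l}=0$ and, for $r=(k,l)\in\Lambda$,
\begin{gather*}
a_{k,l+1}=a_r+\gamma t_r(1-a_r^2)(\eps'_l-b_r),\qquad
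b_{k+1,l}=b_r+\gamma t_r(1-b_r^2)(\eps_k-a_r),\\
f_r=1+\gamma t_r(\eps_k-a_r)(\eps'_l-b_r),\qquad w_r=(1-a_r^2)(1-b_r^2).
\end{gather*}
For $0\le k,l\le2K$, let $\nu_{k,l}$ be the product of the $f_{k',l'}$ over
$(k',l')\in\Lambda$ with $k'<k$ and $l'<l$. Put
\[
\nu=\nu_{2K,2K},\qquad D_r=\nu_r(a_rb_r+\gamma t_rw_r).
\]
By induction, $a_r,b_r,\nu_r$ are $r$-measurable, and $|a_r|,|b_r|<1$ because
$4\gamma<1$.

\begin{lem}\label{density}
For every $t$, the function $\nu$ is a positive probability density bounded by
$2^K$, and $\nu_r$ is its average over the boxes of generation $r$. For
$r=(k,l)\in\Lambda$,
\begin{gather}
\nu_{k+1,l}=\nu_r(1+a_r\eps_k),\qquad \nu_{k,l+1}=\nu_r(1+b_r\eps'_l),\label{mart}\\
\nu_{k+1,l+1}=\nu_{k+1,l}+\nu_{k,l+1}-\nu_r+D_r\eps_r,\label{rec}\\
\int\nu\,(a_r^2+b_r^2)\le8\gamma_0^2.\label{bias}
\end{gather}
In particular, $\nu=1+\sum_{r\in\Lambda}D_r\eps_r$.
\end{lem}
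\begin{pf}
For $\eps=\pm1$ we have $(1+a\eps)(\eps-a)=(1-a^2)\eps$. Hence
$(1+a_r\eps_k)f_r=1+a_{k,l+1}\eps_k$. This gives the first identity of \eqref{mart}
by induction on $l$, up to $l=2K$, and the second is symmetric. Since $\eps_k$ has
mean zero on each interval of generation $k$, the first assertions follow.
Expanding $\nu_{k+1,l+1}=\nu_r(1+a_r\eps_k)(1+b_r\eps'_l)f_r$ gives \eqref{rec}.

Under $\nu$, the conditional mean of $\eps'_l$ on a box of generation $r$ is $b_r$.
So $l\mapsto a_{k,l}$ is a martingale under $\nu$, with at most $K$ increments, each
bounded by $2\gamma$. The same holds for $k\mapsto b_{k,l}$, and \eqref{bias}
follows.
\end{pf}

We shall choose $t$ as a function of a Gaussian vector. The next lemma controls
integrals against $\nu$ for all $t$ simultaneously.

\begin{lem}\label{average}
Let $(\xi_R)_{R\in\mathcal R}$ be standard Gaussian and fix
$\alpha,\alpha'\in\mathbb Z^2$. For $r\in\Lambda$ and $x\in[m]^2$, let $g_r(x)$ be a
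function of the $\xi_R$ of generations $r+\alpha$ and $r+\alpha'$. Assume that
\[
\E e^{|g_r(x)|/C_0}\le C_0,\qquad \E g_r(x)\le e_0,\qquad \|g_r(x)\|_4\le\delta.
\]
Then, with $C$ depending only on $C_0$,
\[
\E\max_t\sum_{r\in\Lambda}\int\nu g_r\le e_0K^2+C(\delta K^{3/2}+K).
\]
\end{lem}
\begin{pf}
We may center the $g_r(x)$. Two distinct indices use a common generation only if
they differ by $\pm(\alpha-\alpha')$. So $\Lambda$ splits into two classes, within
each of which the $g_r(x)$ are independent. Let $g$ be the sum over one class. For
$0<\lambda\le c$ we have $\E e^{\lambda g_r(x)}\le1+C\lambda^2\delta^2$, by Taylor's
formula and the Cauchy--Schwarz inequality. Since $\nu\le2^K$, two uses of Jensen's
inequality give
\[
\lambda\,\E\max_t\int\nu g\le\log\Big(2^K\int\E e^{\lambda g}\Big)
\le K\log2+C\lambda^2\delta^2K^2.
\]
Take $\lambda=\min(c,1/(\delta\sqrt K))$.
\end{pf}

\subsection{The test function}
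For $\xi\in\R^{\mathcal R}$, define
\begin{equation}\label{F0}
F_0(\xi)=\max_{t\in[0,1]^{\mathcal R}}\sum_{r\in\Lambda}\sigma_r
\int\big(D_r\xi_r-\gamma\nu_rt_rw_r\big).
\end{equation}
With $\xi'$ standard Gaussian, put $F(y)=\E F_0\big((\xi(y)+\xi')/\sqrt2\big)$. By
\eqref{dual}, $\sum_r\sigma_r\int D_r\xi_r(y)=\int(\nu-1)S_y$. As
$\int|\nu-1|\le2$, the function $F$ has the required Lipschitz property.

The function $F_0$ is convex and $CK^2m$-Lipschitz. Wherever it is differentiable,
\begin{equation}\label{gradF}
\partial_RF_0=\sigma_r\int\one_RD_r
\end{equation}
for every maximizer $t$. The next lemma says that $t_R$ is nearly decided by
$\xi_R$ alone.

\begin{lem}\label{optimal}
There is an absolute constant $C_1$ such that, for every maximizer $t$ in
\eqref{F0} and every $R\in\mathcal R$ of generation $r$, either
$t_R=\one_{\xi_R>1}$ or
\[
|\xi_R-1|\le\pi_R:=\sum_{\alpha\ge0,\ \alpha\ne0}(C_1B^{-1/2})^{|\alpha|}
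\frac1{|R|}\sum_{x\in R}\big(|\xi_{r+\alpha}(x)|+1\big).
\]
The sum is restricted to $r+\alpha\in\Lambda$.
\end{lem}
\begin{pf}
Suppose that $t_R\ne\one_{\xi_R>1}$, and replace $t_R$ by $\one_{\xi_R>1}$. Nothing
changes outside $R$. The three functions
\begin{equation}\label{three}
D_{r'},\qquad \gamma\nu_{r'}t_{r'}w_{r'},\qquad \nu_{r'+(1,1)}
\end{equation}
are unchanged unless $r'\ge r$. For $r'=r$, the first two change on $R$ by the
same constant $h\ne0$, the third changes by $h\eps_r$, and
$h(\xi_R-1)=|h|\,|\xi_R-1|$.

Let $r'=(k,l)\ne r$. The first two functions in \eqref{three} have the form
$zP(u/z,v/z)$, where $(z,u,v)=\nu_{r'}(1,a_{r'},b_{r'})$ and $P$ is a polynomial of
bounded degree and coefficients. Such a function is $C$-Lipschitz on the convex
cone $|u|,|v|<z$. By \eqref{mart} and \eqref{rec}, all three are thus $C$-Lipschitz
functions of $(\nu_{k,l},\nu_{k+1,l},\nu_{k,l+1})$. By induction, for
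$r'=r+\alpha$ they change by at most $C^{|\alpha|}|h|$.

The sum in \eqref{F0} cannot increase, and
$\sigma_{r+\alpha}\le CB^{-|\alpha|/2}\sigma_r$. Dividing by $\sigma_r|h||R|/m^2$
gives the claim.
\end{pf}

We now apply Lindeberg's replacement method. The gradient of $\xi(y)$ with respect
to one entry has Euclidean norm at most $CKB^{2K}/m$. Because of the Gaussian
smoothing, the partial derivatives of $F$ of order $j$, $1\le j\le6$, are bounded by
\[
M_j=CK^2m\,(KB^{2K}/m)^j.
\]
Replace the entries one at a time. Up to an error $O(m^2M_4)$, the difference
$\E F(\mathbf y)-\E F(\mathbf z)$ is $\mu_3/6$ times the sum over $(i,j)$ of
$\E\partial_{ij}^3F$, evaluated at a hybrid array whose entry $(i,j)$ is zero. A
second replacement changes each hybrid array into $\mathbf z$, at a cost
$O(M_4+m^2M_6)$. The total error is $O(K^8B^{12K}/m)=o(1)$.

From now on $\xi$ is standard Gaussian. Gaussian integration by parts gives
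\[
\sum_{i,j}\E\partial_{ij}^3F(\mathbf z)=2^{-3/2}\sum_{R,R',R''}
\langle u_R,u_{R'},u_{R''}\rangle\,
\E\big[\partial_RF_0(\xi)(\xi_{R'}\xi_{R''}-\delta_{R'R''})\big],
\]
and the last expectation is symmetric in the three boxes. In each nonzero term, one
box is contained in the other two, and we may put it first. Then
\[
\sigma_r|\langle u_R,u_{R'},u_{R''}\rangle|\le C|R|/\sqrt{|R'||R''|}.
\]
With \eqref{gradF}, we arrive at
\begin{equation}\label{lind}
\E F(\mathbf y)-\E F(\mathbf z)=\frac{\mu_3}{12\sqrt2}\,
\E\sum_{r\in\Lambda}\int D_rv_r+o(1).
\end{equation}
Here $D_r$ is computed with a maximizer $t$ for $\xi$, and
\begin{equation}\label{vr}
v_r=\sum_{\alpha,\alpha'\ge0}B^{-(|\alpha|+|\alpha'|)/2}v_r^{\alpha,\alpha'},\qquad
v_r^{\alpha,\alpha'}=c_r^{\alpha,\alpha'}
(\xi_{r-\alpha}\xi_{r-\alpha'}-\delta_{\alpha\alpha'}).
\end{equation}
The functions $c_r^{\alpha,\alpha'}$ are deterministic, $r$-measurable and bounded
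by $C$. They vanish unless $r-\alpha,r-\alpha'\in\Lambda$, and $c_r^{0,0}=\kappa_r$.

\subsection{The third order term}
We split $\sum_r\int D_rv_r=T_1+T_2$, where
\[
T_1=\gamma\sum_r\int\nu\,t_rw_rv_r,\qquad T_2=\sum_r\int\nu_ra_rb_rv_r.
\]
We assume that $C_1B^{-1/2}\le1/2$.

\subsubsection{The main term}
Let $\psi(s)=\one_{s>1}\min(1,s^2-1)$ and $\psi_0=\E\psi(\xi_R)>0$. By Lemma
\ref{optimal},
\[
|t_r-\one_{\xi_r>1}|\,|\xi_r^2-1|\le\pi_r(|\xi_r|+1).
\]
Since $1-a_r^2-b_r^2\le w_r\le1$, it follows that
\[
t_rw_rv_r\ge\kappa\big(\psi(\xi_r)-a_r^2-b_r^2\big)-C\pi_r(|\xi_r|+1)
-|v_r-v_r^{0,0}|.
\]
We use \eqref{bias} for $a_r^2+b_r^2$. We apply Lemma \ref{average} to
$-\psi(\xi_r)$, and to each term of the series for $\pi_r(|\xi_r|+1)$ and
$|v_r-v_r^{0,0}|$. Each term involves at most two generations, and has bounded
exponential moments by Jensen's inequality. The coefficients of each series sum to
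at most $CB^{-1/2}$. Therefore
\begin{equation}\label{T1}
\E T_1\ge\gamma K^2\big(\kappa(\psi_0-8\gamma_0^2)-CB^{-1/2}-CK^{-1/2}\big).
\end{equation}

\subsubsection{The cross term}
Let $d_0=\lceil\frac14\log_4K\rceil$. For $r=(k,l)\in\Lambda$ and
$1\le d\le d_0+1$, put
\[
\nu_r^{[d]}=\frac{\nu_{k+1,l+1-d}\;\nu_{k+1-d,l+1}}{\nu_{k+1-d,l+1-d}}.
\]
This is the product of the $f_{k',l'}$ with $(k',l')\le r$ and
$\max(k-k',l-l')\ge d$. By \eqref{mart},
\begin{equation}\label{start}
\int\nu_ra_rb_rv_r=\int\nu_r^{[1]}\eps_rv_r,\qquad
\nu_r^{[d+1]}\le4^{d+1}\nu_{k-d,l-d}.
\end{equation}

Let $1\le d\le d_0$, and let $Q$ be a box of generation $(k-d,l-d)$. Divide $Q$
into four product sets according to the values of $\eps_{k-d}$ and $\eps'_{l-d}$.
On each of them, every factor of $\nu_r^{[d]}$ depends on $x_1$ only or on $x_2$
only. Moreover, $\nu_r^{[d]}/\nu_r^{[d+1]}$ has at most $2d+1$ factors, each within
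$4\gamma$ of $1$. On each of the four sets it is thus of the form $g(x_1)h(x_2)$,
with $|g-1|,|h-1|\le C\gamma d$.

Write $gh-1=(g-1)h+(h-1)$. We see that $\nu_r^{[d]}-\nu_r^{[d+1]}$ is, on $Q$, a
sum of eight product functions bounded by $C\gamma d4^d\nu_{k-d,l-d}$. Similarly,
$\nu_r^{[d+1]}$ is a sum of four product functions bounded by
$4^{d+1}\nu_{k-d,l-d}$. Define the function $N_{r,d}$, constant on each such $Q$, by
\[
N_{r,d}=\max_{|g|,|h|\le1}\Big|\frac1{|Q|}\sum_{x\in Q}g(x_1)h(x_2)v_r(x)\Big|.
\]
The sign $\eps_r$ is itself a product function. Telescoping in \eqref{start}, we get
\begin{equation}\label{tele}
|T_2|\le C\gamma\sum_{d=1}^{d_0}d4^d\sum_r\int\nu N_{r,d}
+C4^{d_0}\sum_r\int\nu N_{r,d_0}.
\end{equation}

Let $N_{r,d}^{\alpha,\alpha'}$ be defined in the same way from
$V=v_r^{\alpha,\alpha'}$, and put $j=|\alpha|+|\alpha'|$. Two uses of the
Cauchy--Schwarz inequality bound its fourth power by the average over $x,x'\in Q$ of
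\[
V(x_1,x_2)V(x_1',x_2)V(x_1,x_2')V(x_1',x_2').
\]
Suppose that $j<d$. The values of $V$ on distinct boxes of generation $(k-j,l-j)$
are independent and centered. So this product has mean zero, except for a
proportion at most $2B^{j-d}$ of the pairs $(x,x')$. Hence
\[
\|N_{r,d}^{\alpha,\alpha'}\|_4\le CB^{(j-d)/4},
\]
and this is also trivially true for $j\ge d$. The variable
$N_{r,d}^{\alpha,\alpha'}$ is at most the average of $|V|$ on $Q$, so it has bounded
exponential moments. We apply Lemma \ref{average} and sum with the weights
$B^{-j/2}$ of \eqref{vr}:
\[
\E\max_t\sum_r\int\nu N_{r,d}\le C(B^{-d/4}K^2+K).
\]
Finally, $4^{d_0}\le4K^{1/4}$, and $B^{-d_0/4}\le1/K$ since $B\ge4^{16}$. So
\eqref{tele} gives
\begin{equation}\label{T2}
\E|T_2|\le C\gamma B^{-1/4}K^2+CK^{5/4}.
\end{equation}

Choose $\gamma_0$ with $8\gamma_0^2\le\psi_0/2$, and then $B$ large. Since
$\gamma K^2=\gamma_0K^{3/2}$, the estimates \eqref{T1} and \eqref{T2} give
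$\E(T_1+T_2)\ge cK^{3/2}$ for large $K$. With \eqref{lind}, this proves Proposition
\ref{iid}. \hfill$\Box$

\subsection{Proof of Theorem \ref{main}(ii)}
Say that a random $n\times n$ array is \emph{locally close} to a law $\mu$ if the
following holds for all $m\le n^{1/20}$. The $2m^2$ entries of any two disjoint
diagonal $m\times m$ blocks can be coupled with independent variables of law $\mu$,
so that the sum of the absolute differences has $L^2$ norm at most $Cm^3n^{-1/2}$.

\begin{prop}\label{transfer}
Let $\mathbf X$ be locally close to a law $\mu$ as in Proposition \ref{iid}, and
let $\mathbf Z$ be locally close to $\mathcal N(0,1)$. Then every coupling satisfies
\[
\PP\big(\|\mathbf X-\mathbf Z\|_\square\le c(\log n)^{3/2}\big)\le Cn^{-1/4},
\]
where the constants depend only on $\mu$ and on the constant of local closeness.
\end{prop}
\begin{pf}
We may assume that $n$ is large. Take the largest $K$ such that
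$m=B^{13K}\le n^{1/20}$, so that $K\ge c\log n$. Let $\bar F(\mathbf X)$ be the
average of $F$ over $\lfloor n/m\rfloor$ disjoint diagonal blocks.

On each block, $F-\E F(\mathbf y)$ has second moment at most $Cm^4$. By local
closeness, the product of its values on two different blocks has mean at most
$Cm^5n^{-1/2}$. Hence
\[
\E\big(\bar F(\mathbf X)-\E F(\mathbf y)\big)^2\le Cm^5n^{-1/2}\le Cn^{-1/4},
\]
and the same holds for $\mathbf Z$ and $\mathbf z$. Partial sums within a block are
combinations of four partial sums of the whole array. Outside an event of
probability $Cn^{-1/4}$, we therefore have
\[
8\|\mathbf X-\mathbf Z\|_\square\ge\bar F(\mathbf X)-\bar F(\mathbf Z)
\ge c\mu_3K^{3/2}-2.
\]
\end{pf}

Let $\mathbf X_{ij}=\sqrt{\beta/2}\,(n|U_{ij}|^2-1)$, and let $\mathbf Z_{ij}$ be
$n$ times the increment of $W^{(\infty)}$ over the grid cell $(i,j)$. Then
$\|\mathbf X-\mathbf Z\|_\square=n\sqrt{\beta/2}\,\mathcal E_n$. The array
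$\mathbf Z$ has the law of the projection on $\mathcal V$ of a standard Gaussian
array. This projection moves each entry by $O(n^{-1/2})$ in $L^2$, so $\mathbf Z$
is locally close to $\mathcal N(0,1)$.

For $\mathbf X$, permutation invariance reduces us to the upper left $2m\times2m$
corner, whose approximation by Gaussian variables is classical (see \cite{Jiang}).
Let $G$ be an $n\times2m$ standard Gaussian matrix over the field under
consideration, with $\E|G_{ij}|^2=1$, and put $\Sigma=G^*G/n$. The matrix
$V=G\Sigma^{-1/2}$ has the law of the first $2m$ columns of $\sqrt n\,U$. The top
square blocks satisfy $G_0=V_0\Sigma^{1/2}$, whence
\[
\sum_{i,j\le2m}\big||G_{ij}|^2-|V_{ij}|^2\big|
\le|V_0|_2\,|\Sigma-I|_2\,\big(|G_0|_2+|V_0|_2\big).
\]
The three factors have $L^6$ norms $O(m)$, $O(mn^{-1/2})$ and $O(m)$. So $\mathbf X$
is locally close to the law of $\sqrt{\beta/2}\,(|G_{11}|^2-1)$. This standardized
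gamma law has third moment $\sqrt{8/\beta}>0$, and Proposition \ref{transfer} ends
the proof. \hfill$\Box$

\section{Complementary remarks}

1) We prove Corollary \ref{square}. The increments of $W^{(\infty)}$ have variance
at most $C(|s-s'|+|t-t'|)$. By Dudley's bound and Gaussian concentration, its
oscillation on a grid cell exceeds $C(1+u)n^{-1/2}$ with probability at most
$e^{-u^2}$. A union bound, together with Theorem \ref{main}(i) for $x=\log n$, gives
the upper estimate.

Conversely, $W^{(n)}(\cdot,1/2)$ is constant on each interval
$[i/n,(i+\frac12)/n]$. The increments of $W^{(\infty)}(\cdot,1/2)$ over these $n$
intervals are independent $\mathcal N(0,1/(8n))$ variables, up to a common Gaussian
shift of order $1/n$. Their maximum exceeds $c\sqrt{(\log n)/n}$ with probability
tending to $1$, and it is at most $\sqrt{2\beta}\,\mathcal E'_n$. This gives the
lower estimate.

\medskip
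2) We return to the empirical process $\alpha_N=\sqrt N(F_N(s,t)-st)$, where $F_N$
is the empirical distribution function. Let $\mathcal B$ be the Brownian bridge
with covariance $(s\wedge s')(t\wedge t')-ss'tt'$. Castelle's coupling \cite{Cas}
satisfies
\[
\PP\big(\sqrt N\sup|\alpha_N-\mathcal B|\ge(x+C\log N)^{3/2}\big)\le Ce^{-cx},
\qquad x>0.
\]
This order cannot be improved.

\begin{cor}
For every coupling of $\alpha_N$ and $\mathcal B$,
\[
\PP\big(\sqrt N\sup|\alpha_N-\mathcal B|\le c(\log N)^{3/2}\big)\le CN^{-1/8}.
\]
\end{cor}
\begin{pf}
Put $n=\lfloor\sqrt N\rfloor$ and use the $n^2$ grid cells of side $N^{-1/2}$. Let
$\mathbf X_{ij}$ be the number of points in the cell $(i,j)$, minus one. Let
$\mathbf Z_{ij}$ be $\sqrt N$ times the increment of $\mathcal B$ over this cell.
The array $\mathbf Z$ is a standard Gaussian array up to a common Gaussian shift of
variance $1/N$, so it is locally close to $\mathcal N(0,1)$.

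Extend the sample and keep its first $N'$ points, where $N'$ is an independent
Poisson variable of mean $N$. The counts become independent Poisson variables of
mean $1$. Given $N'$, their total change on two blocks is binomial with parameters
$|N'-N|$ and $2m^2/N$. Its $L^2$ norm is thus $O(m^2N^{-1/4})$. Hence $\mathbf X$
is locally close to the centered Poisson law, whose third moment is $1$, and
Proposition \ref{transfer} applies.
\end{pf}

3) Theorem \ref{main} determines the order of the error but not the best constant.
The proof of (i) relies on the invariance of the Haar measure, and gives no rate
for the eigenvector processes of \cite{FBG,Bou}.

\end{document}
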